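\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Qs}{Q_n^{\rm sp}}
\newcommand{\Ts}{T_n^{\rm sp}}
\newcommand{\Lg}{\mathsf L}
\newcommand{\sd}{\mathsf s}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Kol}{Kol}

\title{Optimal Gaussian approximation for goodness-of-fit tests of the mean of sparse longitudinal functional data, with known or unknown design density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
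We study two tests of Patilea and Saidi for the mean of sparse longitudinal functional data, based on $n$ subjects and $K$ basis functions. For the statistic built with the true density of the visit times, we prove a Berry-Esseen bound of order $K^{-1/2}+K^{1/2}/n$, under both the null and the alternative. For the statistic that replaces the density by spacings of half-width $h\le n/4$, we prove a bound of order $K^{-1/2}+(h/n)^{1/2}$ for all $K$ and $h$. It holds under the simple null and local alternatives and, conditionally on the design, under fixed alternatives. Both orders are optimal. We then find the exact range in which the spacings test with Gaussian critical values has the nominal level, which settles a conjecture of Patilea and Saidi. We also prove that its bootstrap version is valid for every $K$ and every $h=o(n)$.
\end{abstract}

\textbf{MSC2020 subject classification:} 62G10, 62R10, 62G30, 60F05

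\tableofcontents

\section{Introduction}

In many follow-up studies a subject is seen only a few times, at irregular dates, and each visit yields an entire curve or image. Brain scans, daily activity records and gait measurements are examples. A basic question is whether the mean profile, as a function of the visit time, has a prescribed form. Patilea and Saidi \cite{PS} address it by expanding the mean in the time direction and estimating the sum of the squared norms of $K$ coefficients. They propose two statistics.

The first one, $Q_n$, is a $U$-statistic that weights each profile by the inverse of the density $g$ of the visit times. The main testing result of \cite{PS}, their Theorem~5, bounds its Kolmogorov distance to a Gaussian law, under the null and the alternative, by a multiple of
\begin{equation}\label{old}
K^{-1/2}+(K/n)^{1/2}+(1+\Theta_1)n^{-1/2},
\end{equation}
where $\Theta_1^2$ is the kurtosis of the first Hoeffding projection. This bound is never smaller than $n^{-1/4}$, it needs $K=o(n)$, and it concerns a statistic that cannot be computed when $g$ is unknown.

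The second statistic, $\Qs$, is the one recommended for applications. It replaces $1/g$ by windows of $2h$ spacings of the pooled visit times. Theorem~6 of \cite{PS} treats it as a perturbation of $Q_n$. For a zero mean this gives an error $h^{-1/4}+K^{-1/2}+(K/n)^{1/2}$, provided $h\to\infty$, $h^2K=o(n)$ and $hK=o(n^{4/5})$. With the suggested $h\asymp\log\log n$ the rate is at best $(\log\log n)^{-1/4}$, and a constant window is not covered. Patilea and Saidi conjecture that their Theorem~6 holds under the conditions of their Theorem~5, and they point out that a Berry-Esseen bound for statistics based on spacings is missing. They also leave open the validity of the bootstrap for $\Qs$ and the analysis of its centered version.

We prove the missing bound. The approximation error of $\Qs$ is governed by the effective dimension
\[
d=\min\{K,\,n/h\},
\]
and it has order $d^{-1/2}$. For a constant window and $K\ge n$ this is $n^{-1/2}$. For $Q_n$ we replace \eqref{old} by $K^{-1/2}+K^{1/2}/n$, which extends the range to $K=o(n^2)$ and removes $\Theta_1$. Matching lower bounds are given for both statistics. We then answer the three open questions above.

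Several earlier results are used or closely related. For degenerate $U$-statistics of independent variables, the central limit theorem goes back to \cite{H84,dJ87}, and Kolmogorov bounds are given in \cite{PrS,D,LSS}. Under the null hypothesis our bound for $Q_n$ could also be deduced from \cite{D}. Our Lemma~\ref{lem:BE} is a variant of these results and of \cite[Th.~8]{PS}, and it rests on the inequality of Zhang \cite{Z}. None of them applies directly to $\Qs$, whose weights depend on the whole design. The new work lies in controlling the random matrix of spacing weights, uniformly in $K$ and $h$ and without logarithmic loss. We also use a covariance identity of Chatterjee \cite{C08}, and the idea of deriving lower bounds from the third cumulant \cite{NP}. The inflation of variance caused by spacing weights is familiar from regression estimation \cite{CM,E}. Other tests that avoid the design density include the nearest-neighbor tests of \cite{PSS,CNB} for independent observations and the penalized score test of \cite{MD} for scalar longitudinal data. These papers establish limit laws for different statistics.

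Section~\ref{sec:model} describes the model and the statistics. Section~\ref{sec:BE} states the upper and lower bounds, Section~\ref{sec:test} deals with level and power, and Section~\ref{sec:conc} lists what remains open. All proofs are in the Appendix.

We write $\Phi$ for the standard normal distribution function and $z_{\mathfrak a}=\Phi^{-1}(\mathfrak a)$. The Kolmogorov distance between the laws of $X$ and $X'$ is $\Kol(X,X')$, and
\[
\Kol(X)=\sup_z\big|\PP\{X-\E X\le z\sqrt{\Var X}\}-\Phi(z)\big| .
\]
For a $\sigma$-field $\F$, $\Kol(X\mid\F)$ is defined in the same way with the conditional law, mean and variance. The positive constants $c,C$ may change from line to line. They depend on the model and the basis, but never on $n$, $K$, $h$ or the amplitude $r$ of the alternative.

\section{Model setup}\label{sec:model}

The profiles belong to a separable Hilbert space $\HH$, for instance $L^2(\mathcal U)$, with norm $|\cdot|$. We observe
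\[
Y_{ij}=\mu(T_{ij})+\xi_{ij},\qquad \xi_{ij}=X_i(T_{ij})+\tau(T_{ij})\eta_{ij},\qquad 1\le i\le n,\ 1\le j\le m_i,
\]
where $\mu:[0,1]\to\HH$ is the mean. Let $M=\sum_im_i$, $\ee=\E m_1$ and $\bar\mu=\sup_t|\mu(t)|$. The counts and the visit times generate the $\sigma$-field $\F$. The following assumption is in force throughout. It is implied by Assumptions 1, 6 and 7 of \cite{PS}.

\begin{assumption}[Data generating process]
(i) The $m_i$ are i.i.d.\ in $\{1,\dots,m_{\max}\}$. The $T_{ij}$ are i.i.d.\ with a positive Lipschitz density $g$ on $[0,1]$. The measurable processes $X_i$ are i.i.d.\ and centered, and so are the errors $\eta_{ij}$. These four families are independent, and $\tau$ is a bounded function.

(ii) The covariance operator $R_t$ of $\xi_{ij}$ given $T_{ij}=t$ has bounded trace. The map $t\mapsto R_t$ is continuous in Hilbert-Schmidt norm and is not identically zero.

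(iii) $\E[\ip{y}{\xi_{ij}}^4\mid T_{ij}=t]\le C\ip{y}{R_ty}^2$ for all $t$ and all $y\in\HH$.
\end{assumption}

Expanding in an orthonormal basis shows that $\E[|\xi_{ij}|^4\mid\F]\le C$. Inner products and norms of covariance operators are Hilbert-Schmidt ones, unless stated otherwise.

As in \cite{PS}, $\{\phi_k\}$ is the half-cosine basis, or the Gram-Schmidt basis obtained by inserting $t$, or $t$ and $t^2$, after the constant function. For a fixed $k_0\ge1$, let $\Pi$ be the projector with kernel
\[
\Psi(t,s)=\sum_{k=k_0}^{k_0+K-1}\phi_k(t)\phi_k(s).
\]
Let $\mu^\perp$ be the projection of $\mu$ on the closed span of $\{\phi_k:k\ge k_0\}$. The null hypothesis is $\mu^\perp=0$. For $k_0=1$ this is the simple hypothesis $\mu=0$. When $g$ is known, the statistic is
\[
Q_n=\frac1{n(n-1)}\sum_{i\ne i'}\sum_{j,j'}\frac{\Psi(T_{ij},T_{i'j'})}{g(T_{ij})g(T_{i'j'})}\ip{Y_{ij}}{Y_{i'j'}}.
\]

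For the spacings statistic, order the pooled times as $t_1<\dots<t_M$, and index $Y$, $\xi$, $\mu$ and $R$ by rank. Write $a\sim b$ when ranks $a$ and $b$ belong to the same subject. Extend the sequence by $t_a=2t_1-t_{2-a}$ for $a\le0$ and $t_a=2t_M-t_{2M-a}$ for $a>M$. For a non-random integer $1\le h\le n/4$, let $\chi_a$ be the indicator of $I_a=[t_{a-h},t_{a+h}]\cap[0,1]$. Then
\[
\Qs=\frac{(M+1)^2}{4h^2\,n(n-1)}\sum_{a\not\sim b}\ip{\chi_a}{\Pi\chi_b}\ip{Y_a}{Y_b}.
\]
The standardized statistics of \cite{PS} for testing $\mu=0$ are
\[
T_n=\frac{nQ_n}{\ee\sqrt{VK}},\qquad \Ts=\frac{n\Qs}{\ee\sqrt{VK}},\qquad V=2\int_0^1\frac{\|R_t\|^2}{g^2(t)}\,dt .
\]

\section{Gaussian approximation of the test statistics}\label{sec:BE}

\subsection{The known density case}

\begin{theorem}\label{th:known}
Let $\mu:[0,1]\to\HH$ be H\"older continuous. For all $n\ge2$ and $K\ge1$,
\[
\Kol(Q_n)\le C\Big(\frac1{\sqrt K}+\frac{\sqrt K}{n}\Big),
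\]
where $C$ depends on $\mu$ only through its H\"older exponent and a bound on its H\"older norm.
\end{theorem}

The left-hand side is the quantity that \cite{PS} bound by \eqref{old}, and no hypothesis has been added. The bound is uniform over H\"older balls, so it covers composite null hypotheses as well as local and fixed alternatives.

\subsection{The design-density-free statistic}

The next theorem is our main result.

\begin{theorem}\label{th:sp}
Let $\mu=r\Upsilon$ with $0\le r\le1$, where $\Upsilon=\Upsilon^\perp$ is bounded and measurable. Suppose that $\Upsilon=0$ or
\begin{equation}\label{nd}
\int_0^1\ip{\Upsilon(t)}{R_t\Upsilon(t)}\,dt>0 .
\end{equation}
Then, for all $K\ge1$, $1\le h\le n/4$ and $\epsilon>0$,
\begin{align}
\E\Kol(\Qs\mid\F)&\le C\Big(\frac1{\sqrt K}+\sqrt{\frac hn}\Big),\label{cond}\\
\Kol(\Qs)&\le C\Big(\frac1{\sqrt K}+\sqrt{\frac hn}\Big)+C_\epsilon\,\frac{r^2h}{n^{1/2-\epsilon}}.\label{uncond}
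\end{align}
The constants may depend on $\Upsilon$.
\end{theorem}

No smoothness of $\Upsilon$ is required, and $\Upsilon=\Upsilon^\perp$ is automatic when $k_0=1$. Condition~\eqref{nd} only excludes directions for which $\ip{Y_{ij}}{\Upsilon(T_{ij})}$ is free of noise.

\begin{remark}
The last term in \eqref{uncond} comes from the fluctuations of $\E[\Qs\mid\F]$, and it vanishes when $\mu=0$. It is $O(d^{-1/2})$ as soon as $r^2\le n^{-1/2-\epsilon}\sqrt d$. This goes far beyond the detection threshold $r^2\asymp\sqrt d/n$ found in Theorem~\ref{th:boot}. It is also $O(d^{-1/2})$ for fixed alternatives when $h^2K\le n^{1-2\epsilon}$.
\end{remark}

\subsection{Lower bounds and optimality}

\begin{theorem}\label{th:low}
Take the half-cosine basis, $k_0=1$, $\HH=\mathbb R$, $m_i=1$, $g=\tau=1$ and $\mu=X_i=0$. Let the errors be bounded, with unit variance and non-zero third moment. There is $c>0$ such that
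\begin{align*}
\Kol(Q_n)&\ge c\,\big(K^{-1/2}+K^{1/2}/n\big)&&\text{if }1/c\le K\le cn^2,\\
\Kol(\Qs)&\ge c\,\big(K^{-1/2}+(h/n)^{1/2}\big)&&\text{if }1/c\le d\le cn .
\end{align*}
\end{theorem}

In particular, the range $K=o(n^2)$ for the asymptotic normality of $Q_n$ cannot be enlarged. The spacings statistic needs no upper limit on $K$, because the windows damp the frequencies above $n/h$.

\section{Level and power of the spacings test}\label{sec:test}

\subsection{Gaussian critical values}

\begin{theorem}\label{th:conj}
(i) If $\mu=0$, then for all $K\ge1$ and $1\le h\le n/4$,
\[
\Kol\Big(\Ts,\ \Big(1+\frac1{2h}\Big)T_n\Big)\le C\Big(\frac1{\sqrt K}+\sqrt{\frac Kn}+\frac{hK}n\Big).
\]
Suppose next that $K\to\infty$ and $K/n\to0$.

(ii) (Level) If $\mu=0$ and $\mathfrak a\ne1/2$, then $\PP(\Ts>z_{1-\mathfrak a})\to\mathfrak a$ if and only if $h\to\infty$ and $hK/n\to0$.

(iii) (Consistency) Let $h/n\to0$ and $\mu=r_n\Upsilon$, where $0\le r_n\le1$ and $\Upsilon$ is bounded and measurable with $\Upsilon^\perp\ne0$. If $nr_n^2/\sqrt K\to\infty$, then $\Ts\to\infty$ in probability.
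\end{theorem}

This settles the conjecture stated after Theorem~6 of \cite{PS}. If one keeps the standing conditions $h\to\infty$ and $h^2K/n\to0$ of that theorem, the conjecture is true. All the other rate conditions and the smoothness of $\Upsilon$ can be dropped, and by (i) and Theorem~\ref{th:known} the error $h^{-1/4}$ improves to $h^{-1}$. If one drops every condition linking $h$ and $K$, the conjecture is false. For example, with $h\asymp\log\log n$ and $K\asymp n/\sqrt{\log\log n}$, the proof shows that $\Ts\to0$ in probability under the null. The exact condition is $hK/n\to0$.

For a constant window and $K=o(n)$, the null limit of $\Ts$ has standard deviation $1+1/(2h)$. With $h=2$, a nominal level of $5\%$ thus becomes about $9.4\%$.

\subsection{Bootstrap critical values}

Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ and independent of the data, with mean zero, unit variance and finite fourth moment. Multiply all profiles of subject $i$ by $\zeta_i$ and recompute $\Qs$. Let $q^*$ be the conditional $(1-\mathfrak a)$-quantile of the result. The numerical study of \cite{PS} uses the test $\{\Qs>q^*\}$ with $h=2$.

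\begin{theorem}\label{th:boot}
Let $h/n\to0$, and let $K=K_n\ge1$ be any sequence.

(i) (Level) If $\mu=0$, then $\PP(\Qs>q^*)\to\mathfrak a$.

(ii) (Power) Let $K\to\infty$ and $\mu=r_n\Upsilon$, where $0\le r_n\le1$ and $\Upsilon=\Upsilon^\perp\ne0$ is bounded and measurable. Let $\gamma_n$ be $\E\Qs$ divided by the standard deviation of $\Qs$ under $\mu=0$. Then
\[
\PP(\Qs>q^*)=\Phi(\gamma_n-z_{1-\mathfrak a})+o(1),\qquad \gamma_n\asymp nr_n^2/\sqrt d .
\]

(iii) (Composite null) Let $K\to\infty$ and $\mu^\perp=0$. Replace the profiles by their residuals from the least squares regression on $\phi_1,\dots,\phi_{k_0-1}$. The resulting bootstrap test has asymptotic level $\mathfrak a$.
\end{theorem}

For $k_0=2$, part (iii) concerns the test of constancy in time applied to profiles centered by their empirical mean. This is the procedure recommended without proof in \cite[Remark~5]{PS}.

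\section{Conclusion}\label{sec:conc}

The spacings statistic is best studied directly, since it is close to Gaussian in many regimes where it is not close to $Q_n$. In practice it should be calibrated by the bootstrap, which allows a constant window and any truncation.

Two gaps remain. We do not know whether the last term of \eqref{uncond} can be removed. It matters only for large alternatives combined with $h^2K>n^{1-2\epsilon}$. Also, the lower bound for $\Qs$ does not cover the case where $h$ is bounded and $K>cn$.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

Section~\ref{A} gives a general Berry-Esseen bound, and Section~\ref{B} proves Theorem~\ref{th:known}. Sections~\ref{Cc} and~\ref{Dd} study the spacing weights and the first two moments of $\Qs$. Sections~\ref{Ee} and~\ref{Ff} prove the other theorems. We use the Efron-Stein inequality in the following form: for a function $F$ of independent variables, $\Var F\le\sum_k\E(F-F_k)^2$ whenever $F_k$ does not depend on the $k$th variable.

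\subsection{A Berry-Esseen bound for linear-quadratic forms}\label{A}

Let $\Xi_1,\dots,\Xi_n$ be independent. Let $\ell_i$ be a centered function of $\Xi_i$. Let $q_{ij}=q_{ji}$ be a function of $(\Xi_i,\Xi_j)$ that is centered in each argument, with $q_{ii}=0$. On $\bigoplus_iL^2(\Xi_i)$ define $(\mathcal Qf)_i=\sum_j\E[q_{ij}f_j\mid\Xi_i]$, and set
\[
\mathsf m=\sum_i\E\ell_i^4+\sum_i\E\Big(\sum_jq_{ij}^2\Big)^2,\qquad \mathcal E=\mathsf m+\tr\mathcal Q^4+\|\mathcal Q\ell\|^2 .
\]

\begin{lemma}\label{lem:BE}
If $W=\sum_i\ell_i+\sum_{i<j}q_{ij}$ has variance $\sigma^2>0$, then $\Kol(W)\le C\sqrt{\mathcal E}/\sigma^2$, with $C$ absolute.
\end{lemma}

\begin{proof}
We use \cite[Th.~4.1]{Z}. It states that if $(\Xi,\Xi')$ is exchangeable, $W=W(\Xi)$ is standardized, $W'=W(\Xi')$, and $Z$ is an antisymmetric function of $(\Xi,\Xi')$ with $\E[Z\mid\Xi]=W/n$, then
\[
\Kol(W)\le\E\big|1-\tfrac n2\E[Z(W-W')\mid\Xi]\big|+n\,\E\big|\E[\,|Z|(W-W')\mid\Xi]\big|.
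\]
As in \cite{PS}, resample one coordinate chosen uniformly. Let $S_i=\sum_jq_{ij}$. Let $\Delta_i$ and $Z_i$ be the decrements of $\ell_i+S_i$ and $\ell_i+S_i/2$ when $\Xi_i$ is replaced by an independent copy. Let $\E'$ integrate out that copy, and let $\E_i$ integrate out $\Xi_i$. We get
\[
\sigma^2\Kol(W)\le\E|\Gamma-\sigma^2|+\E\Big|\sum_iu_i\Big|,\qquad \Gamma=\frac12\sum_i\E'[Z_i\Delta_i],\quad u_i=\E'[|Z_i|\Delta_i].
\]

\emph{The first term.} We have $\E\Gamma=\sigma^2$ and
\[
\Gamma=\frac12\sum_i(I+\E_i)\Big\{\ell_i^2+\frac12\sum_jq_{ij}^2+\frac32\sum_j\ell_iq_{ij}+\frac12\sum_{j\ne k}q_{ij}q_{ik}\Big\}.
\]
By Efron-Stein, the first two terms in braces contribute a variance at most $C\mathsf m$. For the other two, write $I+\E_i=(I-\E_i)+2\E_i$. The operator $I-\E_i$ produces completely degenerate summands of orders two and three. Their total variance is at most $C\sum\E\ell_i^2q_{ij}^2+C\sum\E q_{ij}^2q_{ik}^2\le C\mathsf m$. The operator $\E_i$ produces $\sum_j(\mathcal Q\ell)_j$ and the sum over $j\ne k$ of the kernel of $\mathcal Q^2$ at $(\Xi_j,\Xi_k)$. Their variances are at most $\|\mathcal Q\ell\|^2$ and $2\tr\mathcal Q^4$. Hence $\Var\Gamma\le C\mathcal E$.

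\emph{The second term.} By antisymmetry, $\E_iu_i=0$. The same holds for $u_i^k$, which is defined like $u_i$ with $q_{ik}$ omitted and does not depend on $\Xi_k$. As in \cite{D,PS}, it follows that $\E u_iu_k=\E(u_i-u_i^k)(u_k-u_k^i)$ for $i\ne k$. Therefore
\[
\E\Big(\sum_iu_i\Big)^2\le\sum_i\E\Big[u_i^2+\sum_{k}(u_i-u_i^k)^2\Big].
\]
Let $G_i$ be the sum of $|\ell_i|+|S_i|+(\sum_jq_{ij}^2)^{1/2}$ and its resampled version. Then $|u_i|\le\E'G_i^2$ and $|u_i-u_i^k|\le C\E'[(|q_{ik}|+|q_{ik}'|)G_i]$. The last display is thus at most $C\sum_i\E G_i^4$. The Marcinkiewicz-Zygmund inequality, applied given $\Xi_i$, yields $\E S_i^4\le C\E(\sum_jq_{ij}^2)^2$. So $\sum_i\E G_i^4\le C\mathsf m$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $\xi_a$ be centered $\HH$-valued variables with $\E|\xi_a|^4\le C$, split into independent groups of size at most $m_{\max}$. Let $\beta_a\in\HH$, and let $B$ be a real symmetric matrix that vanishes on pairs $a\sim b$ from the same group. For $W=\sum_{a,b}B_{ab}\ip{\xi_a}{\xi_b}+2\sum_a\ip{\beta_a}{\xi_a}$,
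\[
\mathcal E\le C\Big\{\tr B^4+\sum_a|\beta_a|^4+\sum_a|(Bx)_a|^2\Big\},\qquad x_a=\sum_{b\sim a}\E[\xi_a\ip{\xi_b}{\beta_b}].
\]
\end{lemma}

\begin{proof}
Take the groups as the $\Xi_i$. By Minkowski's inequality,
\[
\mathsf m\le C\sum_a|\beta_a|^4+C\sum_a\Big(\sum_bB_{ab}^2\Big)^2\le C\sum_a|\beta_a|^4+C\tr B^4.
\]
Define $(Jf)_a=\E[\xi_af_i]$ for $a$ in group $i$. Then $\|J\|\le C$, $\mathcal Q=2J^*BJ$ and $J\ell=2x$, which gives the bound on $\|\mathcal Q\ell\|$. Next, $(J^*SJ)^2\le CJ^*S^2J$ for every symmetric matrix $S$. Applying this twice,
\[
\tr\mathcal Q^4\le C\tr(J^*B^2J)^2\le C\tr(J^*B^4J)=C\sum_{a\sim b}(B^4)_{ab}\E\ip{\xi_a}{\xi_b}\le C\tr B^4.\qedhere
\]
\end{proof}

\subsection{The projection kernel and the known density case}\label{B}

Let $|t|_\circ$ be the distance from $t$ to $\mathbb Z$, and let
\[
\mathcal I_K=\iint\Psi^2(t,s)\frac{\ip{R_t}{R_s}}{g(t)g(s)}\,dt\,ds .
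\]

\begin{lemma}\label{lem:ker}
(a) We have $|\Psi(t,s)|+K^{-1}|\partial_t\Psi(t,s)|\le C\min(K,|t-s|_\circ^{-1})$. On $[\delta,1-\delta]^2$,
\[
\Psi(t,s)=\frac{\sin\pi K(t-s)}{\pi(t-s)}+O_\delta(1).
\]
(b) Uniformly in $K$, the operator $\Pi$ is bounded on $L^p([0,1];\HH)$ for $1<p<\infty$, and from any H\"older space to $L^\infty$. Moreover $\|\Pi\mathbf 1_I\|_\infty\le C$ for every interval $I$, and
\[
\|f\|_{L^2}^2-\|\Pi f\|_{L^2}^2\le C\{\mathrm{TV}(f)^2/K+\|f\|_{L^1}^2\},
\]
where $\mathrm{TV}$ denotes the total variation.

(c) $\mathcal I_K>0$ for every $K$, and $\mathcal I_K/K\to V/2$.
\end{lemma}

\begin{proof}
For (a) and (b) we may take $K$ large. Up to a fixed smooth kernel, which accounts for the indices $k<k_0$, $\Psi(t,s)$ equals $D(t-s)+D(t+s)$ plus at most two terms $e(t)e(s)$. Here, for some $N=K+O(1)$,
\[
D(x)=\frac{\sin(N-\frac12)\pi x}{2\sin(\pi x/2)},\qquad e(t)=c_NN^{3/2}\sum_k\frac{\cos k\pi t}{k^2},\qquad c_N\asymp1,
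\]
and $k\ge N$ runs over one parity class. Indeed, $e$ is the normalized tail of the cosine series of $t-\frac12$ or $(t-\frac12)^2$. Summation by parts and the uniform boundedness of the partial sums of $\sum k^{-1}\sin kx$ give
\[
|D|+|D'|/N\le C\min(N,|x/2|_\circ^{-1}),\qquad |e|+|e'|/N\le CN^{-1/2}\min(N,|t|_\circ^{-1}).
\]
Part (a) follows, because $|t-s|_\circ\le2|(t\pm s)/2|_\circ$ and $|t-s|_\circ\le|t|_\circ+|s|_\circ$.

For partial sums of cosine series, the $L^p$ bound is M.~Riesz's theorem, which extends to Hilbert-valued functions, and the bound for indicators is classical. The terms $e\otimes e$ obey the same bounds, since $\|e\|_{L^p}\le C_pN^{1/2-1/p}$ for $1<p\le\infty$ and $|\ip e{\mathbf 1_I}|\le CN^{-1/2}$. The H\"older bound follows from Jackson's theorem, since (a) gives Lebesgue constants $O(\log K)$. The last bound in (b) holds because the $k$th cosine coefficient of $f$ is $O(\mathrm{TV}(f)/k)$.

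The function $\ip{R_t}{R_s}$ is non-negative, and positive on some open square. Since $\Psi$ is analytic and non-zero, $\mathcal I_K>0$. By (a), the probability measure $K^{-1}\Psi^2\,dt\,ds$ concentrates near $\{|t-s|_\circ=0\}$. Its marginal density $\Psi(t,t)/K$ is bounded and tends to $1$ on $(0,1)$. So it converges weakly to the uniform law on the diagonal, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:known}]
In $L^2([0,1];\HH)$, let $\Lambda_i=\sum_j\Psi(\cdot,T_{ij})Y_{ij}/g(T_{ij})$, $\psi=\Pi\mu$ and $\widetilde\Lambda_i=\Lambda_i-\ee\psi$. Then $(n-1)(Q_n-\E Q_n)$ has the form in Lemma~\ref{lem:BE}, with
\[
q_{ij}=\tfrac2n\ip{\widetilde\Lambda_i}{\widetilde\Lambda_j},\qquad \ell_i=2(1-\tfrac1n)\,\ee\,\ip{\widetilde\Lambda_i}\psi .
\]
Let $\mathcal C$ be the covariance operator of $\Lambda_1$. We have $\|\mathcal C\|_{\rm op}\le C$, since $\E\ip{\Lambda_1}f^2\le C\|\Pi f\|^2_{L^2}$. Hence $\|\mathcal Q\|_{\rm op}\le C$ and $\tr\mathcal Q^4+\|\mathcal Q\ell\|^2\le C\sigma^2$.

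The parts of $\Lambda_1$ coming from $\mu$ and from $\xi$ are uncorrelated. Separating equal and distinct visits, the second part has covariance $\ee\,\mathcal C_1+\E[m_1(m_1-1)]\mathcal C_2$. Here $\mathcal C_1\ge0$ satisfies $\tr\mathcal C_1^2=\mathcal I_K$, and $\mathcal C_2$ is the covariance of $\Pi X_1$, which has bounded trace. Thus $\sigma^2\ge\tr\mathcal C^2\ge\ee^2\mathcal I_K\ge cK$. For later use,
\begin{equation}\label{varQ}
\Var\{(n-1)Q_n\}=2\ee^2\mathcal I_K+O(1+K/n)\qquad\text{if }\mu=0 .
\end{equation}

Next, $\E q_{12}^4\le Cn^{-4}\iint\Psi^4\le CK^3/n^4$. Also $\E[q_{12}^2\mid\Xi_1]\le C\|\widetilde\Lambda_1\|^2/n^2$ and $\E\|\widetilde\Lambda_1\|^4\le CK^2$. Therefore
\[
\sum_i\E\Big(\sum_jq_{ij}^2\Big)^2\le C\Big(\frac{K^3}{n^2}+\frac{K^2}n\Big)\le C\Big(\frac{K^3}{n^2}+K\Big).
\]

Finally, $\psi$ is bounded by Lemma~\ref{lem:ker}(b). Write $\ip{\widetilde\Lambda_1}\psi=G+G'$, with $G=\sum_j\ip{\psi(T_{1j})}{\xi_{1j}}/g(T_{1j})$. The variable $G'$ is bounded and uncorrelated with $G$. The function $v(t)=\ip{\psi(t)}{R_t\psi(t)}$ is bounded, so $\E G^4\le C\int v^2\le C\int v$. The covariance decomposition gives $\E G^2\ge c\int v$. Hence $\E\ell_i^4\le C\E\ell_i^2$.

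We have shown that $\mathcal E\le C(\sigma^2+K^3/n^2)$, and Lemma~\ref{lem:BE} concludes.
\end{proof}

\subsection{Properties of the spacing weights}\label{Cc}

Set $\bar n=(M+1)^2/n\asymp n$, and
\[
w_a=\frac{\sqrt{\bar n}}{2h}\chi_a,\qquad \omega_a=\frac{\bar n|I_a|}{2h},\qquad A_{ab}=\ip{w_a}{\Pi w_b},\qquad B_{ab}=A_{ab}\mathbf 1\{a\not\sim b\}.
\]
From now on $W=(n-1)\Qs=\sum B_{ab}\ip{Y_a}{Y_b}$. Let $\beta=B\mu$ and $R_{aa'}=\E[\xi_a\otimes\xi_{a'}\mid\F]$. Given $\F$, $W$ has mean $W_0=\sum B_{ab}\ip{\mu_a}{\mu_b}$ and variance $\sigma^2=\sigma_1^2+\sigma_2^2$, where
\begin{equation}\label{sig}
\sigma_1^2=4\sum_{a\sim a'}\ip{\beta_a\otimes\beta_{a'}}{R_{aa'}},\qquad
\sigma_2^2=2\sum_{a\sim a',\,b\sim b'}B_{ab}B_{a'b'}\ip{R_{aa'}}{R_{bb'}}.
\end{equation}

We use three elementary facts. First, almost every $t$ lies in at most $2h$ windows, and in exactly $2h$ of them if $t_h<t<t_{M-h+1}$.

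Second, given the counts, the allocation of ranks to subjects is uniform and independent of $(t_a)$. Two given ranks therefore share a subject with probability at most $C/n$. Two disjoint pairs both do so with probability at most $C/n^2$. We write $\|\cdot\|_p$ for the $L^p(\PP)$ norm given the counts and the allocation.

Third, a sum of $j$ distinct spacings, the two end intervals included, is within constant factors of a $\mathrm{Beta}(j,M+1-j)$ variable. Its norm is at most $C_pj/n$, and that of its inverse is at most $C_pn/j$ if $j\ge2p$. In particular $\|\omega_a\|_p\le C_p$.

Let $\lambda=n/d=\max(h,n/K)$, $\Lg=\log(2d)$, $\varrho_{ab}=\min(|a-b|,M+1-|a-b|)$ and $\kappa_{ab}=1/(\lambda+\varrho_{ab})$. Then
\begin{equation}\label{kap}
\sum_b\kappa_{ab}\le C\Lg,\qquad\sum_b\kappa_{ab}^2\le C/\lambda .
\end{equation}
A superscript $l$ indicates that the visit of rank $l$ has been deleted, with $\bar n$ and the labels unchanged and $w_l^l=0$. Put $\pi_{al}=\mathbf 1\{a=l\}+h^{-1}\mathbf 1\{|a-l|\le h\}$, so that $\sum_a\pi_{al}\le4$. For a random $x\in\HH^M$, let $\tn x_p=(n^{-1}\E\sum_a|x_a|^p)^{1/p}$.

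\begin{lemma}\label{lem:W}
For every integer $p\ge2$:

(a) $\|A_{ab}\|_p\le C_p\kappa_{ab}$ and $\|A_{ab}-A_{ab}^l\|_p\le C_p(\pi_{al}+\pi_{bl})\kappa_{ab}$;

(b) $\E\tr B^4\le Cd$;

(c) $\tn{Ax}_p+\tn{Bx}_p\le C_p\tn x_{4p}$.
\end{lemma}

\begin{proof}
(a) Let $J_a=[t_{a-h-1},t_{a+h+1}]$, where an endpoint with index outside $\{1,\dots,M\}$ is replaced by $0$ or $1$. It supports $w_a$ and $w_a^l$, and it consists of at most $2h+2$ spacings. If $\varrho_{ab}\ge C_ph$, both arcs separating $J_a$ from $J_b$ on the circle $\mathbb R/\mathbb Z$ contain at least $\varrho_{ab}/2$ spacings. Their circular distance $D_{ab}$ then satisfies
\begin{equation}\label{gap}
\|1/D_{ab}\|_{2p}\le C_p\,n/\varrho_{ab}.
\end{equation}
For $w\in\{w_b,w_b^l\}$, Lemma~\ref{lem:ker} gives
\[
\sup_{J_a}|\Pi w|\le C\frac{\sqrt n}h\min\{1,\ K|J_b|,\ |J_b|/D_{ab}\}.
\]
By H\"older's inequality, the three bounds have norms of orders $\sqrt n/h$, $K/\sqrt n$ and $\sqrt n/\varrho_{ab}$, the last one when $\varrho_{ab}\ge C_ph$. Hence
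\begin{equation}\label{loc}
\big\|\sup\nolimits_{J_a}|\Pi w|\big\|_p\le C_p\sqrt n\,\kappa_{ab}.
\end{equation}
Deleting rank $l$ leaves $I_a$ unchanged if $|a-l|>h$. If $0<|a-l|\le h$, it moves each endpoint by at most one spacing, or by at most a sum of four spacings when the endpoint is reflected. Thus
\begin{equation}\label{L1}
\Big\|\int w_a\Big\|_p\le\frac{C_p}{\sqrt n},\qquad\Big\|\int|w_a-w_a^l|\Big\|_p\le\frac{C_p\pi_{al}}{\sqrt n}.
\end{equation}
Now combine \eqref{loc}, \eqref{L1} and $A_{ab}-A_{ab}^l=\ip{w_a-w_a^l}{\Pi w_b}+\ip{w_b-w_b^l}{\Pi w_a^l}$.

(b) Keeping only the diagonal blocks of a matrix does not increase Schatten norms, so $\tr B^4\le16\tr A^4$. By Cauchy-Schwarz,
\begin{equation}\label{CS}
\ip{w_a}f^2\le\frac{\omega_a}{2h}\int_{I_a}f^2 .
\end{equation}
Hence $\sum_aw_a\otimes w_a$ is dominated by multiplication by $\omega=(2h)^{-1}\sum_a\omega_a\chi_a$. Jensen's inequality, applied first to the eigenfunctions of $\Pi\omega\Pi$ and then pointwise, gives
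\[
\tr A^4\le\tr(\Pi\omega\Pi)^4\le\int\Psi(t,t)\,\omega^4(t)\,dt\le\frac{CK}{\bar n}\sum_a\omega_a^5 .
\]
So $\E\tr A^4\le CK$. Also $0\le A\le G$, where $G_{ab}=\ip{w_a}{w_b}$ vanishes for $|a-b|\ge2h$ and $\|G_{ab}\|_4\le C/h$. So $\E\tr A^4\le\E\tr G^4\le Cnh^3h^{-4}=Cn/h$.

(c) Let $\tilde x=(2h)^{-1}\sum_a\chi_ax_a$ and $(Sf)_a=(\bar n/2h)\int_{I_a}f$, so that $Ax=S\Pi\tilde x$. By Jensen's inequality,
\[
\int|\tilde x|^{2p}\le\frac1{\bar n}\sum_a\omega_a|x_a|^{2p},\qquad|(Sf)_a|^p\le\omega_a^{p-1/2}\Big(\frac{\bar n}{2h}\int_{I_a}|f|^{2p}\Big)^{1/2}.
\]
By Cauchy-Schwarz, for random $x$ and $f$,
\begin{equation}\label{two}
\E\int|\tilde x|^{2p}\le C_p\tn x_{4p}^{2p},\qquad\tn{Sf}_p^{2p}\le C_p\,\E\int|f|^{2p}.
\end{equation}
The $L^{2p}$ bound for $\Pi$ proves the claim for $A$. The matrix $A-B$ has at most $m_{\max}$ non-zero entries in each row and column, all with bounded moments, so H\"older's inequality handles it.
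\end{proof}

\begin{lemma}\label{lem:ES}
$\Var W_0\le Cn\bar\mu^4\Lg^2$, \ $\Var(\sigma_1^2)\le Cn\bar\mu^4\Lg^4$, \ and $\Var(\sigma_2^2)\le Cd^2/n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}(a) and \eqref{kap}, both $\max_a\|\beta_a\|_p$ and $\sum_a\|\beta_a-\beta_a^l\|_p$ are at most $C_p\bar\mu\Lg$. Also $\sum_{b\sim b'}\kappa_{ab}\kappa_{a'b'}\le C/\lambda$. Deleting one visit therefore changes $W_0$, $\sigma_1^2$ and $\sigma_2^2$ by at most
\begin{equation}\label{diff}
C_p\bar\mu^2\Lg,\qquad C_p\bar\mu^2\Lg^2,\qquad C_p/\lambda,
\end{equation}
respectively, in the norm $\|\cdot\|_p$. The norms of the three quantities themselves are at most $n$ times these bounds.

To delete a subject, delete its visits one at a time. The same bounds apply to each intermediate sample. Then update $\bar n$, which multiplies each quantity by $1+O(1/n)$. So \eqref{diff} holds for the deletion of a subject, and Efron-Stein concludes.
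\end{proof}

The next lemma is needed only for \eqref{uncond} with $\mu\neq0$.

\begin{lemma}\label{lem:W0}
Let $G$ be centered Gaussian with variance $\Var W_0$. For $\varphi$ with three bounded derivatives and $\epsilon>0$,
\[
|\E\varphi(W_0-\E W_0)-\E\varphi(G)|\le C_\epsilon n^\epsilon\big\{\bar\mu^4h\sqrt n\,\|\varphi''\|_\infty+\bar\mu^6n\|\varphi'''\|_\infty\big\}.
\]
\end{lemma}

\begin{proof}
By homogeneity take $\bar\mu=1$. Write $X\prec Y$ if $\PP(|X|>n^\delta Y)\le C_{\delta,k}n^{-k}$ for all $\delta,k>0$. The variables to which we apply this are bounded by a power of $n$, so $\prec$ passes to moments at the cost of a factor $n^\delta$.

\emph{Step 1: differences.} Keep $\bar n$ frozen at first. By \eqref{diff}, deleting one visit changes $W_0$ by $\prec1$. We claim that the second difference for the deletion of two visits, with ranks $l,l'$ and times $t,t'$, is
\[
\prec\theta(t,t'):=\min\{1,\ h/(n|t-t'|_\circ)\}.
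\]
Fix $\delta>0$. If $|t-t'|_\circ\le hn^{\delta-1}$, the bound $\prec1$ is enough. Otherwise, work on the event that all spacings are at most $n^{\delta-1}/100$, whose complement has probability $O(n^{-k})$ for every $k$. Then $|l-l'|>2h+2$, so no window is affected by both deletions. The second difference of $A_{ab}$ is thus
\[
\ip{w_a-w_a^l}{\Pi(w_b-w_b^{l'})}+\ip{w_a-w_a^{l'}}{\Pi(w_b-w_b^l)}.
\]
In each term the two supports are at circular distance at least $|t-t'|_\circ/2$. By Lemma~\ref{lem:ker}(a) and \eqref{L1}, the sum of the absolute values over $a,b$ is $\prec1/(n|t-t'|_\circ)$. This proves the claim.

Replacing a subject amounts to at most $2m_{\max}$ deletions and insertions. Moreover, $W_0\prec n$ is proportional to $\bar n$, whose relative first and second differences are $O(1/n)$ and $O(1/n^2)$. Hence first differences of $W_0$ in one subject are $\prec1$. Second differences in two subjects are $\prec\sum\theta(t,t')$, where $t$ runs over the old and new visits of one subject and $t'$ over those of the other.

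\emph{Step 2: interpolation.} Write $W_0-\E W_0=f(\mathsf D)$, where $\mathsf D_i$ is the design of subject $i$. Given an independent copy $\mathsf D'$, form $\mathsf D^j$ by replacing coordinate $j$, and $\mathsf D^{[j]}$ by replacing the first $j$ coordinates. Telescoping and exchanging $\mathsf D_j$ with $\mathsf D_j'$ gives the identity underlying \cite{C08}:
\[
\E[u(\mathsf D)f(\mathsf D)]=\frac12\sum_j\E\big[\{u(\mathsf D)-u(\mathsf D^j)\}\{f(\mathsf D^{[j-1]})-f(\mathsf D^{[j]})\}\big].
\]
Let $\mathsf T=\frac12\sum_j\{f(\mathsf D)-f(\mathsf D^j)\}\{f(\mathsf D^{[j-1]})-f(\mathsf D^{[j]})\}$, so that $\E\mathsf T=\Var W_0$. By Taylor's formula, for smooth $\psi$,
\[
\E[f\psi(f)]=\E[\mathsf T\psi'(f)]+O(n^{1+\epsilon}\|\psi''\|_\infty).
\]
Take $G$ independent of the design, differentiate $\E\varphi(\sqrt x\,f+\sqrt{1-x}\,G)$ in $x$, and use this relation and Gaussian integration by parts. We obtain
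\[
|\E\varphi(f)-\E\varphi(G)|\le\|\varphi''\|_\infty\sqrt{\Var\mathsf T}+C_\epsilon n^{1+\epsilon}\|\varphi'''\|_\infty .
\]
By Step 1, resampling $\mathsf D_k$ or $\mathsf D_k'$ changes $\mathsf T$ by $\prec1+\sum\theta(t,t')$. Here $t'$ runs over the old and new visits of that coordinate, and $t$ over the visits in $\mathsf D_j,\mathsf D_j'$ for $j\ne k$. Given $t'$ and the counts, the $O(n)$ terms are independent, bounded by $1$, and have mean at most $C(h/n)\log n$. The change is thus $\prec h$. Efron-Stein gives $\Var\mathsf T\le C_\epsilon n^{1+2\epsilon}h^2$.
\end{proof}

\subsection{Mean and variance of the spacings statistic}\label{Dd}

Let $\sd_0^2=\E\sigma_2^2$, which is the variance of $W$ when $\mu=0$. Let
\[
\mathcal V=2\,\E\sum_{a\ne b}A_{ab}^2\ip{R_a}{R_b}.
\]

\begin{lemma}\label{lem:var}
(a) $\sd_0^2=\mathcal V+O(\Lg^2)\le Cd$, and $\sd_0^2\ge cd$ when $d$ is large enough.

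(b) If $hK\le n$, then $\mathcal V=2\ee^2(1+\frac1{2h})^2\,\mathcal I_K+O\big(K\{\sqrt{K/n}+hK/n\}\big)$.

(c) If $K$ is fixed and $h/n\to0$, then $\liminf\sd_0^2>0$.

(d) If $K,h\to\infty$ and $hK/n$ has a limit in $(0,\infty)$, then $\limsup\mathcal V/(\ee^2VK)<1$.
\end{lemma}

\begin{proof}
(a) In \eqref{sig}, the terms with $a=a'$ and $b=b'$ have expectation $\mathcal V+O(d/n)$. Averaging over the allocation, the other terms contribute at most
\[
\frac Cn\sum_b\Big(\sum_a\kappa_{ab}\Big)^2+\frac C{n^2}\Big(\sum_{a,b}\kappa_{ab}\Big)^2\le C\Lg^2 .
\]
Also $\mathcal V\le C\E\sum\kappa_{ab}^2\le Cd$. It remains to bound $\mathcal V$ from below. We condition on the counts.

Choose an interval inside $(0,1)$ on whose square $\ip{R_t}{R_s}\ge c$. There is a fixed range of $cn$ consecutive ranks whose times all lie in this interval, except with probability $2e^{-cn}$. Cut it into at least $cd/\rho$ blocks of $N=\lceil\rho\lambda\rceil$ ranks, where the constant $\rho$ is chosen below. For large $d$ their windows involve no reflected point.

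For a block $\mathcal B$, let $f=(2h)^{-1}\sum_{a\in\mathcal B}\chi_a$. This function is unimodal with values in $[0,1]$. It equals $1$ on $N-2h+1$ spacings, of total length $x$, and it is positive on at most $4h$ other spacings, of total length $y$. Since $\sum_{a\in\mathcal B}A_{aa}\le\bar n\|f\|_{L^1}/(2h)$, Lemma~\ref{lem:ker}(b) gives
\[
\sum_{a\ne b\in\mathcal B}A_{ab}=\bar n\|\Pi f\|_{L^2}^2-\sum_{a\in\mathcal B}A_{aa}\ge\bar n\Big\{\frac{x-y}2-\frac CK-C(x+y)^2\Big\}.
\]
The expectation of the right side is at least $cN-C\lambda-CN^2/n$. This exceeds $cN/2$ if we take first $\rho$ and then $d$ large. By Cauchy-Schwarz, $\E\sum_{a\ne b\in\mathcal B}A_{ab}^2\ge c$. All terms of $\mathcal V$ are non-negative, so summing over the blocks gives $\mathcal V\ge cd$.

(b) Here $\lambda=n/K$. Let $\Omega_a=\frac{M+1}{2h}\int_{I_a}g$. The Lipschitz property of $g$, the derivative bound in Lemma~\ref{lem:ker}(a) and \eqref{gap} give
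\[
\Big\|A_{ab}-\Omega_a\Omega_b\frac{\Psi(t_a,t_b)}{n\,g(t_a)g(t_b)}\Big\|_p\le C_p\frac{hK}n\kappa_{ab}.
\]
Thus $\mathcal V=2\E\sum_{a\ne b}\Omega_a^2\Omega_b^2F_{ab}+O(hK^2/n)$, where
\[
F_{ab}=\frac{\Psi^2(t_a,t_b)\ip{R_a}{R_b}}{n^2g^2(t_a)g^2(t_b)},\qquad\|F_{ab}\|_2\le C\kappa_{ab}^2,\qquad\E\sum_{a\ne b}F_{ab}=\{\ee^2+O(1/n)\}\mathcal I_K .
\]

Fix $M$ and $a<b$, and let $N=\min(a,b-a,M+1-b)$. Suppose $N>2h$. Represent the $g$-masses of the spacings as $E_j/\sum_{k\le M+1}E_k$, with i.i.d.\ standard exponential $E_j$. Split the indices into the groups $(0,a]$, $(a,b]$ and $(b,M+1]$, and let $\widetilde E_j$ be $E_j$ divided by the average of its group. The $\widetilde E_j$ are independent of the three group sums, hence of $F_{ab}$.

Let $\Omega_a^0$ and $\widetilde\Omega_a$ be the averages of $E_j$ and of $\widetilde E_j$ over $a-h<j\le a+h$. The group averages and the overall average are $1+O(N^{-1/2})$ in every $L^p$. So $\Omega_a$, $\Omega_a^0$ and $\widetilde\Omega_a$ are within $C_pN^{-1/2}$ of each other in $L^p$, and likewise for $b$. Since $\E(\Omega_a^0\Omega_b^0)^2=(1+\frac1{2h})^2$, we get
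\[
\Big|\E[\Omega_a^2\Omega_b^2F_{ab}]-\Big(1+\frac1{2h}\Big)^2\E F_{ab}\Big|\le C\kappa_{ab}^2\big(N^{-1/2}+\mathbf 1\{N\le2h\}\big).
\]
The indicator makes this true for $N\le2h$ as well. The sum of the right side over $a<b$ is at most $CK(\lambda^{-1/2}+h/\lambda)$, which proves (b).

(c) Let $C_{aa'}=\E[X_1(t)\otimes X_1(s)]$ evaluated at $(t_a,t_{a'})$. After averaging over the allocation, the terms discarded in (a) are the sums over distinct indices of $A_{ab}A_{a'b}\ip{C_{aa'}}{R_b}$ and of $A_{ab}A_{a'b'}\ip{C_{aa'}}{C_{bb'}}$. They carry non-negative factors of orders $1/n$ and $1/n^2$. If coinciding indices are allowed, both sums become second moments and are non-negative. For fixed $K$ this change costs $O(1/n)$, as $\|A_{ab}\|_2\le C/n$. So $\sd_0^2\ge\mathcal V-O(1/n)$, and (b) applies.

(d) Let $\vartheta(t)=\ee/g(t)$. As $h\to\infty$ and $h/n\to0$, we have $\omega_b-\vartheta(t_b)\to0$ in every $L^p(\PP)$, uniformly over $h<b\le M-h$. By \eqref{loc}, $\|A_{ab}^2/\omega_b\|_2\le C\kappa_{ab}^2$.

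The weights $\kappa_{ab}^2$ have total mass $O(K)$. The pairs with $|a-b|>\delta n$, or with a rank within $\delta n$ of an end, carry a mass at most $C\delta K+o(K)$. By continuity, letting $\delta\to0$, we may therefore replace $\omega_b\ip{R_a}{R_b}$ by $\vartheta(t_a)\|R_a\|^2$ in $\mathcal V$, at a cost $o(K)$. By \eqref{CS}, $\sum_bA_{ab}^2/\omega_b\le A_{aa}$. Hence
\[
\mathcal V\le2\,\E\sum_a\vartheta(t_a)\|R_a\|^2A_{aa}+o(K).
\]
Now $A_{aa}$ is $\omega_a^2/\bar n$ times the average of $\Psi$ over $I_a\times I_a$, and $K|I_a|$ is bounded away from zero with probability tending to one. By the expansion in Lemma~\ref{lem:ker}(a), that average is then at most $(1-c)K+O_\delta(1)$ if $I_a\subset[\delta,1-\delta]$. It is always at most $CK$. Since $M/\bar n\to1/\ee$,
\[
\mathcal V\le2(1-c)\frac K\ee\int\vartheta^3\|R_t\|^2g\,dt+o(K)=(1-c)\,\ee^2VK+o(K).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sig}
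Let $\mu=r\Upsilon$ with $\Upsilon$ bounded and measurable. Then $|\E W|+\E\sigma_1^2\le Cnr^2$. For $d$ large enough, the following also hold.

(a) If $\Upsilon^\perp\ne0$, and either $\Upsilon=\Upsilon^\perp$ or $d/n$ is small enough, then $\E W\ge cnr^2$.

(b) If $\Upsilon=\Upsilon^\perp$ satisfies \eqref{nd}, then $\E\sigma_1^2\ge cnr^2$.
\end{lemma}

\begin{proof}
Take $r=1$. The upper bounds follow from Lemma~\ref{lem:W}(c). Put $\beta_a^0=\omega_a\Upsilon^\perp(t_a)-A_{aa}\Upsilon(t_a)$. We claim that, as $d\to\infty$,
\begin{equation}\label{b0}
\tn{\beta-\beta^0}_2\to0,\qquad\E\sum_a\omega_av(t_a)=\E\bar n\int v+o(n)\quad\text{for bounded measurable }v .
\end{equation}
The entries $A_{ab}$ with $a\sim b$ and $a\ne b$ contribute at most $Cd/n^2$ to $\tn{\beta-\beta^0}_2^2$. It remains to compare $A\Upsilon$ with $(\omega_a\Upsilon^\perp(t_a))_a$. Both are linear in $\Upsilon$, with $\tn\cdot_2$ norm at most $C\|\Upsilon\|_{L^8}$. By density we may assume that $\Upsilon$ is a finite combination of the $\phi_k$. Then $\Upsilon$ is Lipschitz, $\Pi\Upsilon=\Upsilon^\perp$ for large $K$, and $\E\int|\widetilde\Upsilon-\Upsilon|^4\to0$, in the notation of the proof of Lemma~\ref{lem:W}(c). The first claim now follows from \eqref{two}. The second follows by the same density argument, since $\sum_a\omega_av(t_a)=\bar n\int\tilde v$.

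(a) By \eqref{b0},
\[
\E W=\E\bar n\,\|\Upsilon^\perp\|_{L^2}^2-\E\sum_aA_{aa}|\Upsilon(t_a)|^2+o(n).
\]
The subtracted term is $O(d)$. Since $A_{aa}\le\|w_a\|_{L^2}^2\le\omega_a/2$, it is also at most $\frac12\E\bar n\|\Upsilon\|_{L^2}^2+o(n)$.

(b) By \eqref{b0} we may replace $\beta$ by $\beta^0$ in $\E\sigma_1^2$, at a cost $o(n)$. Given the counts, $\beta^0$ is independent of the allocation. Let $p_0\le C/n$ be the probability that two given ranks share a subject. Averaging over the allocation turns the terms with $a\neq a'$ into $p_0\sum_{a\ne a'}\ip{\beta_a^0\otimes\beta_{a'}^0}{C_{aa'}}$. This is at least $-p_0\sum_a\ip{\beta_a^0}{R_a\beta_a^0}$, because the full double sum is non-negative and $C_{aa}\le R_a$.

Now $\beta_a^0=(\omega_a-A_{aa})\Upsilon(t_a)$ and $\omega_a-A_{aa}\ge\omega_a/2$. With $v(t)=\ip{\Upsilon(t)}{R_t\Upsilon(t)}$, we get
\[
\E\sigma_1^2\ge c\,\E\sum_a\omega_a^2v(t_a)-o(n)\ge\frac cn\Big(\E\sum_a\omega_av(t_a)\Big)^2-o(n)\ge cn.\qedhere
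\]
\end{proof}

\subsection{Proofs of the upper and lower bounds}\label{Ee}

\begin{proof}[Proof of Theorem~\ref{th:sp}]
We may assume that $d$ is large, and we set $r=0$ if $\Upsilon=0$. Let $\sd^2=\E\sigma^2$ and $u=\sigma^2/\sd^2-1$. By Lemmas~\ref{lem:ES}, \ref{lem:var} and~\ref{lem:sig},
\[
\sd^2\ge c(d+nr^2),\qquad\E u^2\le C\Lg^4/n\le Cd^{-1/2}.
\]
Apply Lemmas~\ref{lem:BE} and~\ref{lem:block} given $\F$. By Lemma~\ref{lem:W}(c), $\tn\beta_8\le Cr$. Hence $\tn x_8\le Cr$ and $\tn{Bx}_2\le Cr$. Together with Lemma~\ref{lem:W}(b), this gives $\E\mathcal E\le C(d+nr^2)$. Therefore
\[
\E\Kol(W\mid\F)\le\PP(u<-1/2)+C\sd^{-2}\sqrt{\E\mathcal E}\le Cd^{-1/2},
\]
which is \eqref{cond}.

Let $f=W_0-\E W_0$ and $y=(z-f)/\sd$. By \eqref{cond},
\[
\PP(W-\E W\le z)=\E\Phi\big(y/\sqrt{1+u}\big)+O(d^{-1/2}).
\]
Uniformly in $y$ and $u$, we have $\Phi(y/\sqrt{1+u})=\Phi(y)-\frac u2y\Phi'(y)+O(u^2)$. Since $\E u=0$ and $y\Phi'(y)$ is Lipschitz, the expectation of the middle term is bounded in absolute value by
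\[
C\sqrt{\E u^2\,\Var W_0}\,/\sd\le Cr\Lg^3/\sqrt n\le C(1+r^2\Lg^6)/\sqrt n .
\]
Finally, apply Lemma~\ref{lem:W0} to $\varphi(x)=\Phi((z-x)/\sd)$. Since $\sd^2\ge cnr^2$, it replaces $\E\Phi(y)$ by $\Phi(z/\sqrt{\sd^2+\Var W_0})$ with an error at most $C_\epsilon r^2hn^{\epsilon-1/2}$. As $\sd^2+\Var W_0=\Var W$, this proves \eqref{uncond}.
\end{proof}

The lower bounds use an expansion of the characteristic function near the origin.

\begin{lemma}\label{lem:cf}
Let the $\eta_a$ be i.i.d., bounded and centered, with unit variance. Let $B$ be a fixed symmetric matrix with zero diagonal, and suppose that $W=\eta^\top B\eta$ has unit variance. Put $\delta^2=\tr B^4$. Then $|\E W^3|\le C\delta$ and, for $0\le t\le1$,
\[
\E e^{itW}=e^{-t^2/2}\big(1-it^3\,\E W^3/6\big)+O(\delta^2).
\]
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:BE}, $\Gamma=\frac14\sum_a\E'\Delta_a^2$. Its proof and Lemma~\ref{lem:block} give $\Var\Gamma+\sum_a\E\Delta_a^4\le C\delta^2$. They also show that $\Gamma-1=H_1+H_2+H_3$, where $H_k$ is the Hoeffding component of order $k$. By exchangeability and the trapezoidal rule,
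\begin{equation}\label{stein}
\E[W\varphi(W)]=\frac14\sum_a\E\big[\Delta_a\{\varphi(W)-\varphi(W-\Delta_a)\}\big]=\E[\Gamma\varphi'(W)]+O(\delta^2\|\varphi'''\|_\infty).
\end{equation}
The choice $\varphi(x)=x^2$ gives $\E W^3=2\E[H_2W]=O(\delta)$.

The self-adjoint operator $\mathcal N=\sum_a(I-\E_a)$ satisfies $\mathcal NH_k=kH_k$. By Taylor's formula,
\[
\mathcal Ne^{itW}=e^{itW}(2itW+2t^2\Gamma+t^3\mathcal R),\qquad|\mathcal R|\le\sum_a\E'|\Delta_a|^3 .
\]
By Khintchine's inequality and Cauchy-Schwarz, $(\E|\mathcal R|^2)^{1/2}\le C\sum_a(\sum_bB_{ab}^2)^{3/2}\le C\delta$. So $\gamma_k(t)=\E[H_ke^{itW}]$ satisfies $k\gamma_k=2t\gamma_k'+2t^2\gamma_k+O(t^2\delta^2)$, that is,
\[
\big(t^{-k/2}e^{t^2/2}\gamma_k\big)'=O(t^{1-k/2}\delta^2).
\]
The right side is integrable at $0$. For $k=1,3$ we have $\gamma_k(t)=O(t^2)$, because $H_k$ is orthogonal to $1$ and $W$. For $k=2$, $\gamma_2(t)/t\to i\E W^3/2$. Integrating,
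\[
\E[(\Gamma-1)e^{itW}]=\tfrac{it}2e^{-t^2/2}\E W^3+O(\delta^2).
\]
By \eqref{stein}, $\psi(t)=\E e^{itW}$ then solves $\psi'=-t\psi-\frac{it^2}2e^{-t^2/2}\E W^3+O(\delta^2)$. Integrating once more gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:low}]
Multiplied by $n-1$, both statistics have the form $W=\eta^\top B\eta$ with $B$ $\F$-measurable. For $Q_n$, $B_{ab}=\Psi(t_a,t_b)/n$ when $a\ne b$. Let
\[
\sigma^2=2\tr B^2,\qquad\sd^2=\E\sigma^2,\qquad u=|\sigma^2/\sd^2-1|,\qquad v=\sqrt{\tr B^4}/\sd^2 .
\]
By Lemma~\ref{lem:cf}, $|\E[W^3\mid\F]|\le C\sd^3v\sqrt{1+u}$. Moreover, for $0\le t\le1/2$,
\[
\Big|\E[\sin(tW/\sd)\mid\F]+\frac{t^3e^{-t^2/2}}{6\sd^3}\E[W^3\mid\F]\Big|\le C(u^2+v^2).
\]
This follows from Lemma~\ref{lem:cf} if $u\le1/2$, and by bounding each term if $u>1/2$. Integrate it against a fixed smooth probability density $\rho$ supported in $(0,1/2)$. The function $\varphi(x)=\int\sin(tx)\rho(t)\,dt$ is odd and has bounded variation, so $|\E\varphi(W/\sd)|\le C\Kol(W)$. Hence
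\[
\Kol(W)\ge c\,|\E W^3|/\sd^3-C\,\E(u^2+v^2).
\]
Let $\delta$ be the claimed rate, which is small in the stated ranges. It suffices to show that $\E(u^2+v^2)\le C\delta^2$ and $\E W^3\ge c\delta\sd^3$. We use
\[
\E W^3=8\,\E\tr B^3+4(\E\eta_1^3)^2\,\E\sum_{a,b}B_{ab}^3 .
\]

\emph{The statistic $Q_n$.} Here $\sd^2\asymp K$. Counting cycles on four, three and two vertices gives $\E\tr B^4\le C(K+K^2/n+K^3/n^2)\le C\delta^2K^2$. By Efron-Stein, $\Var(\sigma^2)\le C\E\tr B^4$. Next, $\E\tr B^3=(1-\frac1n)(1-\frac2n)K$, and
\[
\E\sum_{a,b}B_{ab}^3=\frac{n-1}{n^2}\sum_{j,k,l\le K}\Big(\int\phi_j\phi_k\phi_l\Big)^2\ge\frac{cK^2}n .
\]
The inequality holds because the integral is at least $2^{-1/2}$ when one frequency is the sum of the other two. So $\E W^3\ge c(K+K^2/n)$, as required.

\emph{The statistic $\Qs$.} Lemmas~\ref{lem:W}, \ref{lem:ES} and~\ref{lem:var} give $\sd^2\asymp d$ and $\E(u^2+v^2)\le C/d$. By Lemma~\ref{lem:W}(a), $\E W^3=8\E\tr A^3+O(d/\lambda)$ and $\E\tr A\le Cd$. Since $A\ge0$ and $\E\tr A^2\ge\sd^2/2$, Cauchy-Schwarz gives
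\[
\E\tr A^3\ge(\E\tr A^2)^2/\E\tr A\ge cd.
\]
So $\E W^3\ge cd$ when $\lambda=n/d$ is large enough.
\end{proof}

\subsection{Proofs for the level and the power}\label{Ff}

Under $\mu=r\Upsilon$, Lemmas~\ref{lem:ES}, \ref{lem:var} and~\ref{lem:sig} give $\Var W\le C(d+nr^2+nr^4\Lg^2)$. In the situation of Lemma~\ref{lem:sig}(a), Chebyshev's inequality therefore shows that
\begin{equation}\label{cons}
nr^2/\sqrt d\to\infty\quad\Longrightarrow\quad\PP(W\ge cnr^2)\to1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:conj}]
(i) We may assume that $hK\le n$, so that $d=K$. By Theorems~\ref{th:known} and~\ref{th:sp}, both variables are within $CK^{-1/2}$ of centered Gaussian laws. By \eqref{varQ} and Lemma~\ref{lem:var}(a,b), the ratio of their variances is $1+O(\Lg^2/K+\sqrt{K/n}+hK/n)$. This proves (i).

(ii) By Theorem~\ref{th:known}, \eqref{varQ} and Lemma~\ref{lem:ker}(c), $T_n$ is asymptotically standard normal. So sufficiency follows from (i). If the condition fails, then along a subsequence one of three cases occurs.
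\begin{itemize}
\item $h$ is constant. By (i), $\Ts$ has a Gaussian limit with standard deviation $1+1/(2h)$.
\item $hK/n\to\infty$. Then $\sd_0^2\le Cn/h=o(K)$, so $\Ts\to0$ in probability.
\item $hK/n$ has a limit in $(0,\infty)$. Then $h\to\infty$ and $d\to\infty$. By Theorem~\ref{th:sp} and Lemma~\ref{lem:var}(a,d), every limit law of $\Ts$ is centered Gaussian with variance less than $1$.
\end{itemize}
In none of these cases does the rejection probability tend to $\mathfrak a$.

(iii) Here $d\to\infty$, $d/n\to0$ and $d\le K$. So \eqref{cons} applies and gives $W/\sqrt K\to\infty$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:boot}]
Write $\mathsf w(y)=\sum B_{ab}\ip{y_a}{y_b}$, so that $W=\mathsf w(Y)$ and its bootstrap version is $W^*=\mathsf w(\zeta Y)$. Passing to subsequences, we may assume that $K$ is constant or tends to infinity. By Lemmas~\ref{lem:ES} and~\ref{lem:var}(a,c), $\sd_0^2\asymp d$ and $\sigma_2/\sd_0\to1$ in probability.

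(i) We combine Lindeberg's method, as in \cite{MOO}, with the two-copy device of \cite{Ho}. Work given $\F$. Let $G,G'$ be independent Gaussian vectors with the covariance of $\xi$, and let $\zeta'$ be an independent copy of $\zeta$. For each subject, the blocks of $(\zeta\xi,\zeta'\xi)$ and of $(G,G')$ have the same mean and covariance, and bounded fourth moments. The form $\mathsf w$ is affine in each subject's block.

Replace the blocks one at a time and use Taylor's formula. For a test function with three bounded derivatives, its expectations at $(\mathsf w(\zeta\xi),\mathsf w(\zeta'\xi))/\sd_0$ and at $(\mathsf w(G),\mathsf w(G'))/\sd_0$ differ by at most
\[
C\sd_0^{-3}\sum_a\Big(\sum_bB_{ab}^2\Big)^{3/2}.
\]
By Lemma~\ref{lem:W}(a), this has mean at most $Cd^{-3/2}n\lambda^{-3/2}=Cn^{-1/2}$. The same bound compares $\mathsf w(\xi)/\sd_0$ with $\mathsf w(G)/\sd_0$.

Let $F$ be the distribution function of $\mathsf w(G)/\sd_0$ given $\F$, and let $F^*$ be that of $W^*/\sd_0$ given the data. The test functions $\varphi(x)$ and $\varphi(x)\varphi(y)$ show that $\E(\int\varphi\,dF^*-\int\varphi\,dF)^2\to0$ for every bounded $\varphi$ with three bounded derivatives.

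By \cite[Th.~8]{CW}, a Gaussian polynomial $P$ of degree two satisfies $\PP(|P|\le x\sqrt{\E P^2})\le C\sqrt x$, with $C$ absolute. So, on the event $\{1/2\le\sigma_2/\sd_0\le2\}$, the functions $F$ are uniformly H\"older continuous and tight. Approximating indicators on a finite grid, we get $\|F^*-F\|_\infty\to0$ in probability. In the same way, $F(W/\sd_0)$ is asymptotically uniform on $[0,1]$. Thus $F(q^*(n-1)/\sd_0)\to1-\mathfrak a$ in probability, and (i) follows. The conclusion is unchanged if $W$ and $W^*$ are perturbed by $o_\PP(\sqrt d)$.

(ii) Lemma~\ref{lem:sig} gives $\gamma_n=\E W/\sd_0\asymp nr_n^2/\sqrt d$. The products $\zeta_i\zeta_{i'}$, $i<i'$, are orthonormal, and $\E\tr B^2\le Cd$. Hence
\[
\E\,\mathsf w(\zeta Y)^2\le Cd,\qquad\E\{\mathsf w(\zeta Y)-\mathsf w(\zeta\xi)\}^2\le Cr_n^2d .
\]
Along a subsequence with $\gamma_n\to\infty$, the first bound gives $(n-1)q^*=O_\PP(\sqrt d)$, and \eqref{cons} shows that the power tends to one.

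Along a subsequence with $\gamma_n$ bounded, $r_n^2\le C\sqrt d/n\to0$. The second bound, the proof of (i) and Theorem~\ref{th:sp} then give $(n-1)q^*/\sd_0\to z_{1-\mathfrak a}$ in probability. Moreover,
\[
\E\{W-\E W-\mathsf w(\xi)\}^2=\E\sigma_1^2+\Var W_0=o(d).
\]
Since $\mathsf w(\xi)/\sd_0$ is asymptotically standard normal, (ii) follows.

(iii) Let $e_1,\dots,e_q$, with $q<k_0$, be an $\F$-measurable orthonormal basis of the span of the regressors in $\mathbb R^M$. Under the null hypothesis the vector of residuals is $\widehat\xi=\xi-\sum_ke_k(e_k^\top\xi)$. For $\F$-measurable $e\in\mathbb R^M$ we have $\E[|e^\top\xi|^2\mid\F]\le C\|e\|^2$. Expanding the form gives
\[
\E\big[|\mathsf w(\widehat\xi)-\mathsf w(\xi)|\mid\F\big]\le C\sum_k\|Be_k\|\le C\|B\|_{\rm op}.
\]
For the bootstrap, $B$ is replaced by $D_\zeta BD_\zeta$, where $D_\zeta$ is the diagonal matrix of the multipliers. Since $B$ vanishes within subjects,
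\[
\E[\|D_\zeta BD_\zeta e_k\|^2\mid\F]=\E[\|BD_\zeta e_k\|^2\mid\F]\le\|B\|_{\rm op}^2.
\]
By Lemma~\ref{lem:W}(b), $\|B\|_{\rm op}=O_\PP(d^{1/4})$. Both perturbations are thus $o_\PP(\sqrt d)$, and the proof of (i) applies.
\end{proof}

\end{document}
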